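\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ocA}{\overline{\mathcal{A}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rma}{\mathrm{a}}
\newcommand{\aeff}{\mathrm{a}^{\mathrm{eff}}}
\newcommand{\wav}{w^{\mathrm{av}}}

\title[Asymptotic decomposition: a short proof]{Asymptotic decomposition of solutions to random parabolic equations: a short proof}
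\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a divergence form parabolic equation whose coefficients are $\eps$-periodic in space and are driven by a stationary diffusion on the time scale $\eps^\al$, $\al\ne2$. In dimension one, Kleptsyna, Piatnitski and Popier gave a deterministic expansion of the solution up to order $\eps^{\al/2}$ and an SPDE for the limit of the normalized remainder.

We give a short proof of their theorem, valid in every dimension. It rests on the Bloch decomposition and on one test function on the torus. The original statement needs two corrections, and we show that both are necessary: the variance has a different value for $\al>2$, and an initial layer must be removed for $\al>4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the behaviour, as $\eps\to0$, of the solution of
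\begin{equation}\label{eq:main}
\left\{\begin{array}{l}
\displaystyle \partial_t u^\eps=\dv\Big[a\Big(\frac x\eps,\xi_{t/\eps^\al}\Big)\nabla u^\eps\Big]\qquad\text{in }\R^d\times(0,T],\\[3mm]
u^\eps(x,0)=\imath(x).
\end{array}\right.
\end{equation}
The matrix $a(z,y)$ is periodic in $z$, the process $\xi$ is a stationary diffusion, and $\al>0$, $\al\ne2$. By \cite{ZKO,KP}, $u^\eps$ converges to the solution of a deterministic problem with constant coefficients,
\begin{equation}\label{eq:u0}
\partial_tu^0=\dv(\aeff\nabla u^0),\qquad u^0(x,0)=\imath(x).
\end{equation}

The fluctuations of $u^\eps$ have been studied in a series of papers by Kleptsyna, Piatnitski and Popier. The case $\al=2$ is treated in \cite{KPP15}, and its nonlocal analogue in \cite{KPP26}. For $\al\neq2$ and $d=1$, Theorem 2.1 of \cite{KPP} says that $u^\eps$ is a deterministic sum of powers of $\eps$ and of $\eps^{|\al-2|}$, plus a random term of order $\eps^{\al/2}$ described by an SPDE. The paper \cite{KPP24} covers every dimension when $\al\le1$, and also when $\al<2$ and the coefficients are smooth in time. We know of no such result for \eqref{eq:main} with $d\ge2$ and $\al>1$, $\al\ne2$.

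The proof in \cite{KPP} inserts an expansion depending on $\xi$ into the equation. The remainder is then forced by a stochastic integral with a large factor. Controlling it takes several further families of correctors, an antiderivative in $x$ (hence $d=1$), a tightness argument and a martingale problem. The initial condition needs one more expansion.

We work instead with one Fourier mode of $\imath$ at a time. This gives an equation on the torus whose solution is within $O(\eps)$ of a constant for every path of $\xi$. The correctors that depend on $\xi$ go into a test function, and It\^o's formula gives a \emph{scalar} linear equation with a small martingale term. Its explicit solution contains both the deterministic expansion and the Gaussian limit. The same argument serves for $\al<2$ and $\al>2$, with one additional energy estimate in the second case.

The theorem of \cite{KPP} cannot be proved exactly as printed. For $\al>2$ the variance given there is incorrect. For $\al>4$ the normalized remainder is in general unbounded in $L^2(\R\times(0,T))$, so it cannot converge weakly in that space. We prove the theorem with the correct constants, and we obtain the printed mode of convergence in every one-dimensional case in which it holds. In the other cases it holds after subtracting an explicit deterministic initial layer. See Remark \ref{rem:compare} and Proposition \ref{prop:sharp}.

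The tools are classical. The Bloch method in homogenization goes back to \cite{BLP}, and it was used in \cite{OZ} to obtain complete expansions for autonomous parabolic equations. Perturbed test functions come from \cite{PSV}. They were applied to equations like \eqref{eq:main} in \cite{CKP}, and in \cite[Section 4]{KPP} to parts of the remainder. Our correctors $\phi^j$ are, up to signs, among those of \cite{KPP}, where the explicit form of the limit is also used. A cell problem that retains the ratio of the two time scales, as \eqref{eq:phieps} does, appears in \cite{GS}. No result of \cite{KPP} or \cite{KPP24} is used in the proofs.

\subsection{Organization of the paper}
Section \ref{s:setup} contains the assumptions, the theorem and the definitions of the correctors. In Section \ref{s:exp} we pass to the torus and identify the deterministic terms. Section \ref{s:rem} treats the remainder and completes the proof. Section \ref{s:init} shows that the initial layer cannot be omitted when $\al>4$.

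\section{Problem setup and main result}\label{s:setup}

\subsection{Assumptions}
Let $\T=\R^d/\mathbb Z^d$. The process $\xi$ takes values in $\R^n$ and solves $d\xi_s=b(\xi_s)ds+\sigma^*(\xi_s)dB_s$. Its generator is
\[
\cL=\tfrac12\operatorname{Tr}[q(y)\nabla_y^2]+b(y)\cdot\nabla_y,\qquad q=\sigma^*\sigma .
\]
Condition {\bf(A)} consists of the following hypotheses.
\begin{enumerate}
\item $\imath\in C_0^\infty(\R^d)$.
\item The functions $a$ on $\T\times\R^n$ and $\sigma,b$ on $\R^n$ are smooth, and bounded together with all their derivatives.
\item The matrices $a$ and $q$ are symmetric, with eigenvalues in $[\lambda^{-1},\lambda]$.
\item For some $C_0>0$ and $\varkappa>-1$, we have\footnote{The factor $1/|y|$ is missing in \cite{KPP}. We read the condition as it stands in \cite{PV}, whose results are invoked in \cite{KPP}. Without this factor an invariant probability measure need not exist.} $b(y)\cdot y/|y|\le-C_0|y|^\varkappa$ for all large $|y|$.
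\end{enumerate}
We use two facts from \cite[Proposition 1, Theorems 1 and 2]{PV}. First, $\xi$ has a unique invariant probability measure, and all its moments are finite. We take $\xi$ stationary, hence ergodic. We write $\overline f$ for the mean in $y$ with respect to this measure, and $\langle f\rangle$ for the mean over $\T$. Second, for each $N$ there are $C,N'$ such that, if $f$ is smooth and $|f|\le(1+|y|)^N$, the problem
\[
\cL F=f-\overline f,\qquad \overline F=0,
\]
has a unique solution of polynomial growth, and $|F|\le C(1+|y|)^{N'}$. We write $F=\cL^{-1}f$.

Let $\cP$ be the class of smooth functions of $(z,y)$ all of whose derivatives grow at most polynomially in $y$. The bound above, applied to difference quotients in $z$, and the interior Schauder estimates in $y$ show that $\cL^{-1}$ maps $\cP$ to $\cP$. It commutes with $\nabla_z$ and $\langle\cdot\rangle$. For $f\in\cP$, stationarity gives $\overline{\cL f}=0$, so $\cL^{-1}\cL f=f-\overline f$.

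\subsection{Main result}
As in \cite{KPP}, put
\[
\delta=|\al-2|,\qquad J_0=\Big\lfloor\frac{\al}{2\delta}\Big\rfloor+1,\qquad J_1=\Big\lfloor\frac\al2\Big\rfloor .
\]
Each of the numbers $1+\delta$, $J_0\delta$ and $J_1+1$ exceeds $\al/2$. A dot denotes the full contraction of tensors, without complex conjugation.

The constants $\aeff,\rma^m,\underline\rma^m,\cI_m,\Lambda$ and the periodic correctors $\chi^m$ are defined in Section \ref{ss:aux}. For $j\ge1$ let $u^j$ solve
\begin{equation}\label{eq:uj}
\partial_tu^j=\dv(\aeff\nabla u^j)+\sum_{m=1}^j\rma^m\cdot\nabla^2u^{j-m},\qquad u^j(x,0)=0.
\end{equation}
When $\al>2$, let $v^0=u^0$ and, for $j\geq1$,
\begin{equation}\label{eq:vj}
\partial_tv^j=\dv(\aeff\nabla v^j)+\sum_{m=1}^j\underline\rma^m\cdot\nabla^{m+2}v^{j-m},\qquad v^j(x,0)=\cI_j\cdot\nabla^j\imath .
\end{equation}
The deterministic expansion and the normalized remainder are
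\begin{gather}
\cE^\eps=u^0+\sum_{j=1}^{J_0}\eps^{j\delta}u^j+\sum_{j=1}^{J_1}\eps^j\Big[v^j+\sum_{m=1}^j\chi^{m-1}\Big(\frac x\eps\Big)\cdot\nabla^mv^{j-m}\Big],\label{eq:E}\\
q^\eps=\eps^{-\al/2}(u^\eps-\cE^\eps).\notag
\end{gather}
Let $\cH=L^2(\R^d\times(0,T))$, and let $\cH_w$ be this space with its weak topology.

\begin{theorem}\label{thm}
Assume {\bf(A)}, with any $d\ge1$. Let $W$ be a Brownian motion with values in the symmetric $d\times d$ matrices and with covariance $\Lambda$. Let $q^0$ be the unique solution of
\begin{equation}\label{eq:spde}
dq^0=\dv(\aeff\nabla q^0)\,dt+\nabla^2u^0\cdot dW_t,\qquad q^0(x,0)=0.
\end{equation}
Then the following holds as $\eps\to0$.
\begin{itemize}
\item[(i)] If $\al<2$, then $q^\eps\to q^0$ in law in $\cH$, and hence in $\cH_w$.
\item[(ii)] If $2<\al\le4$, then $q^\eps\to q^0$ in law in $\cH_w$.
\item[(iii)] If $\al>4$, then $q^\eps-\eps^{-\al/2}\rho^\eps\to q^0$ in law in $\cH_w$. Here $\rho^\eps$ is the deterministic function \eqref{eq:layer}. It vanishes if $\overline a$ is constant, and it always satisfies
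\[
\|\rho^\eps(\cdot,t)\|_{L^2(\R^d)}\le C\eps\, e^{-t/(\lambda\eps^2)}.
\]
In particular, $q^\eps\to q^0$ in law in $L^2_w(\R^d\times(\tau,T))$ for every $\tau\in(0,T)$.
\end{itemize}
\end{theorem}

For $d=1$, $\Lambda$ is a non-negative number and $W$ is $\Lambda^{1/2}$ times a standard Brownian motion, so \eqref{eq:spde} has the form given in \cite{KPP}. Since $\nabla^2u^0$ solves the equation in \eqref{eq:u0}, the solution of \eqref{eq:spde} is $q^0=W_t\cdot\nabla^2u^0$. It is unique because the difference of two solutions solves a heat equation with zero data.

\subsection{Auxiliary problems}\label{ss:aux}
Put $\cA=\dv_z(a\nabla_z\,\cdot)$ and $\ocA=\dv_z(\overline a\nabla_z\,\cdot)$. By elliptic regularity, both operators are invertible on $\{f\in\cP:\langle f\rangle=0\}$. For a vector function $\phi$, the matrix $\nabla\phi$ is defined by $(\nabla\phi)k=\nabla_z(k\cdot\phi)$. We construct vector functions $\phi^j\in\cP$ with $\langle\phi^j\rangle=0$.

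\subsubsection*{Correctors for $\al<2$}
Solve successively
\[
\cA\phi^0=-\dv a,\qquad\cA\phi^{j+1}=-\cL\phi^j\quad(j\ge0).
\]

\subsubsection*{Correctors for $\al>2$}
Let $\phi^0=\phi^0(z)$ solve $\ocA\phi^0=-\dv\overline a$, and require
\[
\cL\phi^1=-\cA\phi^0-\dv a,\qquad \cL\phi^{j+1}=-\cA\phi^j,\qquad\overline{\cA\phi^j}=0\quad(j\ge1).
\]
At each step the right-hand side has zero mean in $y$ and in $z$. Applying $\cL^{-1}$ to it gives a function $\tilde\phi$ with $\langle\tilde\phi\rangle=0$. The next corrector is $\tilde\phi-\ocA^{-1}\,\overline{\cA\tilde\phi}$.

\subsubsection*{Constants}
In both cases the sum $\phi^\eps=\sum_{j=0}^{J_0}\eps^{j\delta}\phi^j$ satisfies, by telescoping,
\begin{equation}\label{eq:phieps}
(\cA+\eps^{2-\al}\cL)\phi^\eps+\dv a=\eps^{J_0\delta}e^\eps,\qquad\langle e^\eps\rangle=0,
\end{equation}
where $e^\eps=\eps^\delta\cL\phi^{J_0}$ if $\al<2$ and $e^\eps=\cA\phi^{J_0}$ if $\al>2$. Set $\chi^0=\phi^0$ and
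\begin{gather}
\aeff=\overline{\langle a(I+\nabla\chi^0)\rangle},\qquad\rma^j=\overline{\langle a\nabla\phi^j\rangle}\quad(j\ge1),\notag\\
h(y)=\langle(I+\nabla\chi^0)^*a\,(I+\nabla\chi^0)\rangle,\qquad Q=\cL^{-1}h,\notag\\
\Lambda^{ij,lm}=\overline{q\nabla_yQ^{ij}\cdot\nabla_yQ^{lm}} .\label{eq:Lambda}
\end{gather}
The equation for $\chi^0$ gives $\overline h=\aeff$, so $\aeff\ge\lambda^{-1}I$. For $\al<2$ it also gives $h=\langle a(I+\nabla\chi^0)\rangle$.

\subsubsection*{The first Bloch wave}
Let $(f,g)=\langle f\cdot g^*\rangle$ and $\|f\|$ be the scalar product and the norm of the complex space $L^2(\T)$. For $\theta\in\R^d$ with $|\theta|\le1$ put
\[
D=\nabla_z+i\theta,\qquad\cA_\theta f=D\cdot(aDf),\qquad\ocA_\theta f=D\cdot(\overline aDf).
\]
Then $(\cA_\theta f,g)=-(aDf,Dg)=(f,\cA_\theta g)$. Expansion in Fourier series shows that
\begin{equation}\label{eq:poinc}
\|Df\|\ge|\theta|\,\|f\|,\qquad\|Df\|\ge\|f-\langle f\rangle\|.
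\end{equation}

Let $\al>2$. By \eqref{eq:poinc} and the min-max principle, the lowest eigenvalue $\mu(\theta)$ of $-\ocA_\theta$ lies between $\lambda^{-1}|\theta|^2$ and $\lambda|\theta|^2$, and all other eigenvalues are at least $\lambda^{-1}$. So $\mu(\theta)$ is simple in a small ball $|\theta|\le\theta_0\le1$. A simple eigenvalue of a polynomial family of elliptic operators, and its normalized eigenfunction, depend analytically on the parameter \cite[Chapter VII]{Kato}. Decreasing $\theta_0$ if necessary, we get a function $\psi=\psi_\theta(z)$, smooth in $(\theta,z)$, with
\[
\ocA_\theta\psi=-\mu(\theta)\psi,\qquad\langle\psi\rangle=1 .
\]
Put $\cI(\theta)=\|\psi_\theta\|^{-2}$. The remaining correctors and constants are Taylor coefficients:
\begin{equation}\label{eq:taylor}
\begin{gathered}
\psi_\theta=1+\sum_{m\ge1}\chi^{m-1}\cdot(i\theta)^{\otimes m},\qquad
\cI(\theta)=1+\sum_{m\ge1}\cI_m\cdot(i\theta)^{\otimes m},\\
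-\mu(\theta)=\aeff\cdot(i\theta)^{\otimes2}+\sum_{m\ge1}\underline\rma^m\cdot(i\theta)^{\otimes(m+2)}.
\end{gathered}
\end{equation}
The first order terms of the eigenvalue equation, and the mean of its second order terms, show that $\chi^0$ and $\aeff$ here are those defined above. All coefficients are real, because $\psi_{-\theta}=\psi_\theta^*$.

For $\al<2$ we simply set $\psi=1$, $\cI=1$, $\mu(\theta)=\theta\cdot\aeff\theta$ and $\theta_0=1$. In both cases $Pf=\cI(\theta)(f,\psi)\psi$ is the orthogonal projection onto $\psi$. For $\al>2$ the spectral gap gives
\begin{equation}\label{eq:gap}
\|f-Pf\|\le\lambda\|Df\|.
\end{equation}

\begin{remark}[Comparison with \cite{KPP}]\label{rem:compare}
Let $d=1$.

(a) The equations for $u^j$ in \cite{KPP} contain constants $\rma^{m,\rm eff}$ and source terms $w^j$. For $\al<2$ one has $\rma^{m,\rm eff}=\rma^m$, and \eqref{eq:uj} is their equation with $w^j=0$. For $\al>2$ one has $\rma^{m,\rm eff}=(-1)^m\rma^m$, and \eqref{eq:uj} is their equation with $w^j=2\sum_{m\le j,\ m\text{ odd}}\rma^m\partial_x^2u^{j-m}$. Their own recipe for $w^j$ uses constants $\mathcal C_{k,m}$ whose definition contains an unspecified index, so we cannot compare with it. Formula \eqref{eq:taylor} gives their recursion for $\chi^m$ and $\underline\rma^m$, with the opposite sign in front of the terms $\overline{f^k}-\langle\overline{f^k}\rangle$. Nothing is lost by these choices: two deterministic expansions that lead to the same limit law differ weakly by $o(\eps^{\al/2})$.

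(b) For $\al<2$, \eqref{eq:Lambda} is the variance given in \cite{KPP}. For $\al>2$ the formula given there vanishes whenever $\chi^0=0$, and this cannot be correct. Indeed, if $a=a(y)$ is not constant, then $\chi^0=0$ and
\[
u^\eps(\cdot,t)=\exp\Big(\int_0^ta(\xi_{s/\eps^\al})\,ds\ \partial_x^2\Big)\imath .
\]
The integral has non-degenerate Gaussian fluctuations of order $\eps^{\al/2}$, whose variance per unit time is \eqref{eq:Lambda}.
\end{remark}

\section{Expansion of the solution}\label{s:exp}

\subsection{Reduction to the torus}
From now on $\eps$ is small, $k\in\R^d$ is a frequency, and $\theta=\eps k$ satisfies $|\theta|\le\theta_0$. In random expressions, functions of $y$ are evaluated at $y=\xi_{t/\eps^\al}$. With the Brownian motion $B^\eps_t=\eps^{\al/2}B_{t/\eps^\al}$, It\^o's formula for such a function reads
\[
df=\eps^{-\al}\cL f\,dt+\eps^{-\al/2}\sigma\nabla_yf\cdot dB^\eps_t .
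\]

We use three order symbols. The constants $C,N$ in them do not depend on $\eps$, $k$ or $t\in[0,T]$.
\begin{itemize}
\item A deterministic function is $\cO(\eps^\gamma)$ if each of its derivatives in $(z,y)$, of order zero or higher, has a bound $C\eps^\gamma(1+|k|)^N(1+|y|)^N$. The operator $\cL^{-1}$ preserves this property.
\item A random function $F(z,t)$ is $\cO_\infty(\eps^\gamma)$ if almost surely $\|F\|\le C\eps^\gamma(1+|k|)^N$ for all $t$.
\item It is $\cO_2(\eps^\gamma)$ if $\big(\E\int_0^T\|F\|^2dt\big)^{1/2}\le C\eps^\gamma(1+|k|)^N$.
\end{itemize}
The letter $\nu$ denotes a positive number that may decrease from line to line. A quantity of order $\eps^{\al/2+\nu}$ is called \emph{negligible}. By stationarity, a function that is $\cO(\eps^\gamma)$ becomes $\cO_2(\eps^\gamma)$ when evaluated at $\xi_{t/\eps^\al}$. Moreover,
\begin{equation}\label{eq:product}
F=\cO_\infty(1),\quad F=\cO_2(\eps^\nu),\quad f=\cO(1)\qquad\Longrightarrow\qquad Ff=\cO_2(\eps^{\nu/2}).
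\end{equation}
To see this, bound one factor $\|F\|$ in $\E\int\|F\|^2\sup_z|f|^2dt$ by its supremum, and apply the Cauchy--Schwarz inequality.

Let $w=w(z,t;k)$ solve
\begin{equation}\label{eq:w}
\partial_tw=\eps^{-2}\cA_\theta w\quad\text{on }\T,\qquad w(z,0)=1 .
\end{equation}
It is adapted, smooth in $z$ and continuously differentiable in $t$. For $F=F(z,t;k)$ put
\[
\cT F(x,t)=(2\pi)^{-d}\int_{|\eps k|\le\theta_0}\hat\imath(k)\,e^{ik\cdot x}F\Big(\frac x\eps,t;k\Big)dk .
\]
The Fourier mode $e^{2\pi im\cdot z}$ of $F$ produces frequencies within $1/\eps$ of $2\pi m/\eps$. These balls are disjoint, so Plancherel's theorem gives
\begin{equation}\label{eq:planch}
\|\cT F(\cdot,t)\|_{L^2(\R^d)}^2=(2\pi)^{-d}\int_{|\eps k|\le\theta_0}|\hat\imath(k)|^2\|F(\cdot,t;k)\|^2dk .
\end{equation}
As $\hat\imath$ decays rapidly, $F=\cO_2(\eps^\gamma)$ implies $\E\|\cT F\|_\cH^2\le C\eps^{2\gamma}$.

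The function $\cT w$ solves the equation in \eqref{eq:main}, and its initial value is $\imath$ with the frequencies $|k|>\theta_0/\eps$ removed. That equation does not increase the $L^2$ norm, so
\begin{equation}\label{eq:uTw}
\|u^\eps-\cT w\|_\cH\le C_N\eps^N\qquad\text{for every }N .
\end{equation}

\subsection{The deterministic terms}
Put
\[
\ell_0=\eps^{-2}\mu(\theta),\qquad\ell=\ell_0+\sum_{j=1}^{J_0}\eps^{j\delta}\,k\cdot\rma^jk,\qquad\Phi=\cI(\theta)\,e^{-\ell t}\,\psi_\theta .
\]
We have $\ell=k\cdot\aeff k+\cO(\eps^\nu)$. Since $\ell_0\ge\lambda^{-1}|k|^2$, we also have $\ell\ge0$ for small $\eps$.

\begin{lemma}\label{lem:det}
We have $\Phi=e^{-tk\cdot\aeff k}+\cO(\eps^\nu)$ and $\|\cT\Phi-\cE^\eps\|_\cH\le C\eps^{\al/2+\nu}$.
\end{lemma}

\begin{proof}
The function $\Phi$ is the value at $(s,\eta)=(\eps,\eps^\delta)$ of
\[
\Psi(s,\eta)=\cI(sk)\,\psi_{sk}\exp\Big(-t\Big[s^{-2}\mu(sk)+\sum_{j=1}^{J_0}\eta^j\,k\cdot\rma^jk\Big]\Big).
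\]
On $[0,\eps]\times[0,\eps^\delta]$ the square bracket is smooth and non-negative. Hence all derivatives of $\Psi$ in $(s,\eta)$ are $\cO(1)$ there, which gives the first claim. In Taylor's formula the mixed terms are $\cO(\eps^{1+\delta})$ and thus negligible. Therefore
\[
\Phi=\Psi(0,0)+\sum_{j=1}^{J_0}\frac{\eps^{j\delta}}{j!}\partial_\eta^j\Psi(0,0)+\sum_{j=1}^{J_1}\frac{\eps^j}{j!}\partial_s^j\Psi(0,0)+\cO(\eps^{\al/2+\nu}).
\]
The functions $U=\hat\imath\,\Psi(0,\eta)$ and $V=\hat\imath\,\langle\Psi(s,0)\rangle$ satisfy
\begin{align*}
\partial_tU&=-k\cdot\Big(\aeff+\sum_{j=1}^{J_0}\eta^j\rma^j\Big)k\;U,& U|_{t=0}&=\hat\imath,\\
\partial_tV&=-s^{-2}\mu(sk)\,V,& V|_{t=0}&=\cI(sk)\,\hat\imath .
\end{align*}
Expanding in $\eta$ and in $s$ gives the Fourier transforms of \eqref{eq:uj} and \eqref{eq:vj}. So the Taylor coefficients of $U$ and $V$ are $\hat u^j$ and $\hat v^j$. By \eqref{eq:taylor}, the coefficient of $s^j$ in $\hat\imath\,\Psi(s,0)=V\psi_{sk}$ is
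\[
\hat v^j+\sum_{m=1}^j\chi^{m-1}\cdot(ik)^{\otimes m}\,\hat v^{j-m}.
\]
Thus $\cT$ maps the Taylor polynomial to \eqref{eq:E}, except for the cut-off in $k$, which costs $O(\eps^N)$ for every $N$.
\end{proof}

\section{Limit behaviour of the remainder}\label{s:rem}

We split $w=\cI(\theta)(w,\psi)\psi+Z$, where $Z=w-Pw$. Energy estimates control $Z$, and the test function determines $(w,\psi)$.

\subsection{The oscillating part}

\begin{lemma}\label{lem:path}
We have $\|w\|\le1$, $w-\langle w\rangle=\cO_\infty(\eps)$ and $Z=\cO_\infty(\eps)$.
\end{lemma}

\begin{proof}
The first bound holds because $\cA_\theta\le0$. For $f=w-\langle w\rangle$ we have $Dw=Df+i\theta\langle w\rangle$. By \eqref{eq:poinc},
\begin{align*}
\tfrac12\eps^2\partial_t\|f\|^2=-\operatorname{Re}(aDw,Df)&\le-\lambda^{-1}\|Df\|^2+\lambda|\theta|\,\|Df\|\\
&\le-(2\lambda)^{-1}\|f\|^2+C|\theta|^2 .
\end{align*}
Since $f=0$ at $t=0$, it follows that $\|f\|\le C|\theta|$. Finally, $Z=(I-P)\big(f+\langle w\rangle(1-\psi)\big)$ and $1-\psi=\cO(\eps)$.
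\end{proof}

For $\al>2$, let $\wav=\exp(t\eps^{-2}\ocA_\theta)1$ be the solution of \eqref{eq:w} with $\overline a$ in place of $a$. The initial layer is
\begin{equation}\label{eq:layer}
\rho^\eps=\cT\beta,\qquad\beta=(I-P)\wav=\exp(t\eps^{-2}\ocA_\theta)(I-P)(1-\psi).
\end{equation}
The spectral gap gives $\|\beta\|\le C|\theta|e^{-t/(\lambda\eps^2)}$. Hence $\beta=\cO_2(\eps^2)$, and \eqref{eq:planch} yields the bound on $\rho^\eps$ stated in Theorem \ref{thm}. If $\overline a$ is constant, then $\psi=1$ and $\beta=0$.

\begin{lemma}\label{lem:osc}
If $\al>2$, then $Z=\beta+\cO_2(\eps^{\al/2})$.
\end{lemma}

\begin{proof}
For $j\ge1$ we have $\|\ocA_\theta^j\wav\|\le\|\ocA_\theta^j1\|\le C_j|\theta|$. Together with Lemma \ref{lem:path} for $\overline a$, this gives $\|\ocA_\theta^j(\wav-\langle\wav\rangle)\|\le C_j|\theta|$ for all $j\ge0$. By elliptic regularity, $D\wav=\cO(\eps)$.

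Put $G=\cL^{-1}a$ and $V=D\cdot(GD\wav)$. Then $V=\cO(\eps)$ and $\cL V=(\cA_\theta-\ocA_\theta)\wav$. As $\delta=\al-2$, It\^o's formula for $r=w-\wav-\eps^\delta V$ gives
\[
dr=\eps^{-2}D\cdot(aDr+\eps^\delta H)\,dt-\eps^{\al/2-2}\sigma\nabla_yV\cdot dB^\eps_t,
\]
where $H=aDV-GD\ocA_\theta\wav=\cO(\eps)$. Apply It\^o's formula to $\eps^2\|r\|^2$ and take expectations. The stochastic integral is a martingale because $\|r\|\le2+\|V\|$. Young's inequality then yields
\[
\lambda^{-1}\E\int_0^T\|Dr\|^2dt\le\eps^2\E\|r(0)\|^2+\E\int_0^T\big(\lambda\eps^{2\delta}\|H\|^2+\eps^{\al-2}\|\sigma\nabla_yV\|^2\big)dt .
\]
The three terms on the right have orders $\eps^{2\delta+4}$, $\eps^{2\delta+2}$ and $\eps^\al$. So $Dr=\cO_2(\eps^{\al/2})$. Since $Z-\beta=(I-P)(r+\eps^\delta V)$, the lemma follows from \eqref{eq:gap}.
\end{proof}

\subsection{Construction of the test function}
Call a function $f(z,y)$ \emph{admissible} if both $\eps f$ and $\langle f\rangle$ are $\cO(\eps^{\al/2+\nu})$. For such $f$, Lemma \ref{lem:path} shows that
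\begin{equation}\label{eq:adm}
(w,f)=\langle w\rangle\langle f\rangle^*+(w-\langle w\rangle,f)=\cO_2(\eps^{\al/2+\nu}).
\end{equation}
In the same way, $(\psi,f)=\cO(\eps^{\al/2+\nu})$.

\begin{lemma}\label{lem:test}
There is a function $g(z,y)$, depending on $\eps$ and $k$, such that
\[
R=(\eps^{-2}\cA_\theta+\eps^{-\al}\cL+\ell)\,g
\]
is admissible, and
\begin{itemize}
\item[(a)] $g=\psi+\cO(\eps^{\al/2+\nu})$;
\item[(b)] $Dg=i\eps(I+\nabla\chi^0)k+\cO(\eps^{1+\nu})$;
\item[(c)] $\eps^{1-\al}\nabla_yg$ is $\cO(\eps^\nu)$ if $\al<2$, and $\cO(1)$ if $\al>2$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\psi'=0$ if $\al<2$, and $\psi'=\psi-1-i\theta\cdot\chi^0$ if $\al>2$. Then $\psi'=\cO(\eps^2)$, and $\psi'$ does not depend on $y$. Write
\[
\cA_\theta=\cA+i\eps\cB-\eps^2k\cdot ak,\qquad\cB f=\dv(akf)+k\cdot a\nabla f .
\]
For any vector function $\phi$ and any number $\ell'$, expanding gives
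\begin{multline}\label{eq:ident}
(\eps^{-2}\cA_\theta+\eps^{-\al}\cL+\ell')(1+i\theta\cdot\phi+\psi')\\
=i\eps^{-1}k\cdot\big[(\cA+\eps^{2-\al}\cL)\phi+\dv a\big]+F[\phi,\ell'],
\end{multline}
where
\[
F[\phi,\ell']=(\ell'-k\cdot ak)(1+i\theta\cdot\phi)-\cB(k\cdot\phi)+(\eps^{-2}\cA_\theta+\ell')\psi' .
\]
Let $F=F[\phi^\eps,\ell]$, so that $F=\cO(1)$. We define
\[
g=1+i\theta\cdot\phi^\eps+\psi'+\eps^\al K,\qquad
K=\begin{cases}-\cL^{-1}\langle F\rangle,&\al<2,\\-\cL^{-1}F,&\al>2.\end{cases}
\]
Then $K=\cO(1)$. If $\al<2$, then $K$ does not depend on $z$, so $DK=i\theta K$. If $\al>2$, then $\al>1+\al/2$. In both cases
\begin{equation}\label{eq:DK}
\eps^\al DK=\cO(\eps^{1+\al/2+\nu}).
\end{equation}
Now (b) follows from the definition of $g$. So do (a) and (c), since $g-\psi=\cO(\eps)+\cO(\eps^\al)$ for $\al<2$, while for $\al>2$
\[
g-\psi=i\theta\cdot(\phi^\eps-\phi^0)+\eps^\al K=\cO(\eps^{\al-1}).
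\]

By \eqref{eq:phieps} and \eqref{eq:ident},
\[
R=i\eps^{J_0\delta-1}k\cdot e^\eps+\eps^\al(\eps^{-2}\cA_\theta+\ell)K+(F+\cL K).
\]
The first term is admissible because $\langle e^\eps\rangle=0$ and $J_0\delta>\al/2$. The second is admissible by \eqref{eq:DK}, since $\cA_\theta K=D\cdot(aDK)$ has mean $i\theta\cdot\langle aDK\rangle$. It remains to consider the third term.

Let $\al<2$. Then $F+\cL K=F-\langle F\rangle+\langle\overline F\rangle$ is $\cO(1)$. By the definition of $\ell$, its mean over $\T$ is
\[
\langle\overline F\rangle=\ell-k\cdot\overline{\langle a(I+\nabla\phi^\eps)\rangle}\,k+\cO(\eps)=\cO(\eps).
\]
As $1>\al/2$, this term is admissible.

Let $\al>2$. Then $F+\cL K=\overline F$. Take $\phi=\phi^0$ and $\ell'=\ell_0$ in \eqref{eq:ident}, and average in $y$. The equations for $\psi$ and $\phi^0$ give $\overline{F[\phi^0,\ell_0]}=0$. Subtracting this from $\overline F$, we get
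\[
\overline F=\ell-\ell_0-\overline{\cB\big(k\cdot(\phi^\eps-\phi^0)\big)}+\cO(\eps^{1+\delta}).
\]
Hence $\overline F=\cO(\eps^\delta)$. Since $\ell-\ell_0=k\cdot\overline{\langle a\nabla(\phi^\eps-\phi^0)\rangle}\,k$, we also have $\langle\overline F\rangle=\cO(\eps^{1+\delta})$. As $1+\delta>\al/2$, this term is admissible.
\end{proof}

\subsection{The random term}
Define a matrix-valued martingale $M^\eps$ by
\[
(M^\eps_t)^{ij}=-\int_0^t(\sigma\nabla_yQ^{ij})(\xi_{s/\eps^\al})\cdot dB^\eps_s .
\]
By stationarity, $\E|M^\eps_t|^2\le Ct$.

\begin{proposition}\label{prop:amp}
We have $(w,\psi)=e^{-\ell t}\big(1-\eps^{\al/2}\,k\cdot M^\eps_tk\big)+\cO_2(\eps^{\al/2+\nu})$.
\end{proposition}

\begin{proof}
Let $X_t=(w,g)$. By Lemma \ref{lem:test}(a), $X-(w,\psi)$ is negligible. So is $X_0-1=\langle g-\psi\rangle^*$. The function $w$ is differentiable in $t$ and $\cA_\theta$ is symmetric, so It\^o's formula gives
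\[
dX=-\ell X\,dt+(w,R)\,dt+\eps^{\al/2}S_t\cdot dB^\eps_t,\qquad S=\eps^{-\al}(w,\sigma\nabla_yg).
\]
Solving this equation, and using $\ell\ge0$ and \eqref{eq:adm}, we obtain
\begin{equation}\label{eq:duhamel}
(w,\psi)=e^{-\ell t}+\eps^{\al/2}\int_0^te^{-\ell(t-s)}S_s\cdot dB^\eps_s+\cO_2(\eps^{\al/2+\nu}).
\end{equation}
To compute $S$, insert $w=c\psi+Z$, where $c=\cI(\theta)(w,\psi)=\cO_\infty(1)$.

The contribution of $Z$ is $(\eps^{-1}Z,\eps^{1-\al}\sigma\nabla_yg)$, and it is $\cO_2(\eps^\nu)$. For $\al<2$ this follows from Lemmas \ref{lem:path} and \ref{lem:test}(c). For $\al>2$, Lemmas \ref{lem:path} and \ref{lem:osc} show that $\eps^{-1}Z$ is both $\cO_\infty(1)$ and $\cO_2(\eps^\nu)$, so \eqref{eq:product} applies.

For the contribution of $\psi$, take the scalar product of $\psi$ with the definition of $R$:
\[
\eps^{-\al}\cL(\psi,g)=\eps^{-2}(aD\psi,Dg)-\ell\,(\psi,g)+(\psi,R).
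\]
Here $D\psi=i\eps k$ if $\al<2$, and $D\psi=i\eps(I+\nabla\chi^0)k+\cO(\eps^2)$ if $\al>2$. In both cases Lemma \ref{lem:test}(b) and the formulas for $h$ show that the first term on the right is $k\cdot hk+\cO(\eps^\nu)$. The second is $-k\cdot\aeff k+\cO(\eps^\nu)$, and the third is negligible. Applying $\nabla_y\cL^{-1}$, we find
\[
\eps^{-\al}\nabla_y(\psi,g)=\nabla_y(k\cdot Qk)+\cO(\eps^\nu).
\]
Therefore $S=c\,\sigma\nabla_y(k\cdot Qk)+\cO_2(\eps^\nu)$.

In particular $S=\cO_2(1)$. By \eqref{eq:duhamel} and the It\^o isometry, $c-e^{-\ell t}=\cO_2(\eps^\nu)$. This difference is also $\cO_\infty(1)$, so \eqref{eq:product} gives
\[
S_s=e^{-\ell s}\sigma\nabla_y(k\cdot Qk)+\cO_2(\eps^\nu).
\]
Substituting this into \eqref{eq:duhamel} and using the isometry once more proves the proposition.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm}]
Proposition \ref{prop:amp} and the first claim of Lemma \ref{lem:det} give
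\[
w=\Phi-\eps^{\al/2}e^{-tk\cdot\aeff k}\,k\cdot M^\eps_tk+Z+\cO_2(\eps^{\al/2+\nu}).
\]
Apply $\cT$, and use \eqref{eq:uTw} and the second claim of Lemma \ref{lem:det}. We get
\begin{equation}\label{eq:final}
\E\big\|q^\eps-M^\eps_t\cdot\nabla^2u^0-\eps^{-\al/2}\cT Z\big\|_\cH^2\le C\eps^\nu .
\end{equation}
By the ergodic theorem, the bracket of the continuous martingale $M^\eps$ at time $t$ converges to $t\Lambda$ in probability. This is the hypothesis of the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, so $M^\eps\to W$ in law in $C([0,T])$. Hence $M^\eps_t\cdot\nabla^2u^0\to q^0$ in law in $\cH$.

If $\al<2$, then $\eps^{-\al/2}Z=\cO_2(\eps^{1-\al/2})$ by Lemma \ref{lem:path}. This proves (i).

Let $\al>2$. Put
\[
(Y,\tilde q^\eps)=\begin{cases}\big(\eps^{-\al/2}Z,\ q^\eps\big),&\al\le4,\\[1mm]\big(\eps^{-\al/2}(Z-\beta),\ q^\eps-\eps^{-\al/2}\rho^\eps\big),&\al>4.\end{cases}
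\]
Lemma \ref{lem:osc} and the bound $\beta=\cO_2(\eps^2)$ give $Y=\cO_2(1)$. Since $Y$ is orthogonal to $\psi$, we have $\langle Y\rangle=(Y,1-\psi)=\cO_2(\eps)$. The function $\cT(Y-\langle Y\rangle)$ has no spatial frequencies of modulus less than $1/\eps$. So $\E\|\cT Y\|_\cH^2\le C$, and $\E|(\cT Y,\varphi)_\cH|^2\to0$ for each $\varphi\in\cH$. By \eqref{eq:final}, the difference $\tilde q^\eps-M^\eps_t\cdot\nabla^2u^0$ has the same two properties.

Let $(\varphi_j)$ be an orthonormal basis of $\cH$. Each closed ball of $\cH$ is compact for the metric $\sum_j2^{-j}|(f-f',\varphi_j)_\cH|$, which induces the weak topology on it. A bounded weakly continuous functional $\Gamma$ is therefore uniformly continuous on balls for this metric. The functions $\tilde q^\eps$ and $M^\eps_t\cdot\nabla^2u^0$ are bounded in probability, and the distance between them tends to zero in probability. Thus
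\[
\lim_{\eps\to0}\E\,\Gamma(\tilde q^\eps)=\lim_{\eps\to0}\E\,\Gamma(M^\eps_t\cdot\nabla^2u^0)=\E\,\Gamma(q^0).
\]
This proves (ii) and the first claim of (iii). The last claim follows by the same argument on $\R^d\times(\tau,T)$, where $\eps^{-\al/2}\rho^\eps$ tends to zero in norm.
\end{proof}

\section{Role of the initial condition}\label{s:init}

This section is not needed for Theorem \ref{thm}. It shows that $\rho^\eps$ cannot be dropped from part (iii). The reason is that $\cE^\eps$ oscillates already at $t=0$, while $u^\eps$ needs a time of order $\eps^2$ to develop oscillations.

\begin{proposition}\label{prop:sharp}
Let $\al>4$, and suppose that $\chi^0(z)\cdot\nabla\imath(x)$ is not identically zero. Then there is $c>0$ such that, for small $\eps$, almost surely
\[
\|q^\eps\|_\cH\ge c\,\eps^{2-\al/2}.
\]
Moreover, $q^\eps$ does not converge in law in $\cH_w$.
\end{proposition}

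\begin{proof}
Multiplying \eqref{eq:main} by $u^\eps-\imath$ and using Young's inequality gives $\partial_t\|u^\eps-\imath\|^2_{L^2(\R^d)}\le C$. So $\|u^\eps(\cdot,t)-\imath\|_{L^2(\R^d)}\le C\sqrt t$. On the other hand $\delta>2$, so for $t\le\eps^2$ we have, in $L^2(\R^d)$,
\[
\cE^\eps(\cdot,t)-\imath=\eps\Big[v^1(\cdot,0)+\chi^0\Big(\frac\cdot\eps\Big)\cdot\nabla\imath\Big]+O(\eps^2).
\]
Since $\langle\chi^0\rangle=0$, the squared norm of the bracket tends to
\[
c_0^2=\|v^1(\cdot,0)\|_{L^2(\R^d)}^2+\int_{\R^d}\big\langle|\chi^0\cdot\nabla\imath(x)|^2\big\rangle dx>0 .
\]
Hence $\|u^\eps(\cdot,t)-\cE^\eps(\cdot,t)\|_{L^2(\R^d)}\ge c_0\eps/2$ for $t\le c_1\eps^2$, if $c_1$ and $\eps$ are small. Integration in $t$ gives the lower bound.

We saw above that $q^\eps-\eps^{-\al/2}\rho^\eps$ is bounded in probability in $\cH$. Therefore $\eps^{-\al/2}\|\rho^\eps\|_\cH\to\infty$. By the Banach--Steinhaus theorem, there is $\varphi\in\cH$ such that $\eps^{-\al/2}(\rho^\eps,\varphi)_\cH$ is unbounded along a sequence $\eps\to0$. Along this sequence the random variables $(q^\eps,\varphi)_\cH$ are not tight.
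\end{proof}

The lower bound uses only the form of \eqref{eq:E} and the corrector $\chi^0$, so no other choice of the constants avoids it. For $d=1$ the hypothesis means that $\overline a$ is not constant and $\imath\not\equiv0$. In all other one-dimensional cases $\rho^\eps=0$, and Theorem \ref{thm}(iii) gives the convergence of $q^\eps$ itself in $\cH_w$.

\begin{thebibliography}{99}

\bibitem{BLP} A. Bensoussan, J.-L. Lions and G. Papanicolaou, \emph{Asymptotic Analysis for Periodic Structures}, North-Holland, 1978.

\bibitem{CKP} F. Campillo, M. Kleptsyna and A. Piatnitski, Homogenization of random parabolic operator with large potential, \emph{Stochastic Process. Appl.} 93 (2001), 57--85.

\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{GS} J. Geng and Z. Shen, Homogenization of parabolic equations with non-self-similar scales, \emph{Arch. Ration. Mech. Anal.} 236 (2020), 145--188.

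\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{KP} M. Kleptsyna and A. Piatnitski, Homogenization of random parabolic operators, in \emph{Homogenization and Applications to Material Sciences (Nice, 1995)}, GAKUTO Internat. Ser. Math. Sci. Appl. 9, 241--255.

\bibitem{KPP15} M. Kleptsyna, A. Piatnitski and A. Popier, Homogenization of random parabolic operators. Diffusion approximation, \emph{Stochastic Process. Appl.} 125 (2015), 1926--1944.

\bibitem{KPP} M. Kleptsyna, A. Piatnitski and A. Popier, Asymptotic decomposition of solutions to parabolic equations with a random microstructure, arXiv:2010.00240.

\bibitem{KPP24} M. Kleptsyna, A. Piatnitski and A. Popier, Higher order homogenization for random non-autonomous parabolic operators, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 12 (2024), 2151--2180.

\bibitem{KPP26} M. Kleptsyna, A. Piatnitski and A. Popier, Homogenization of nonlocal equations in randomly evolving media. Diffusion approximation, arXiv:2602.09584.

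\bibitem{OZ} J. H. Ortega and E. Zuazua, Large time behavior in $\R^N$ for linear parabolic equations with periodic coefficients, \emph{Asymptot. Anal.} 22 (2000), 51--85.

\bibitem{PSV} G. Papanicolaou, D. Stroock and S. R. S. Varadhan, Martingale approach to some limit theorems, in \emph{Papers from the Duke Turbulence Conference}, Duke Univ. Math. Ser. III, 1977.

\bibitem{PV} E. Pardoux and A. Yu. Veretennikov, On the Poisson equation and diffusion approximation. I, \emph{Ann. Probab.} 29 (2001), 1061--1085.

\bibitem{ZKO} V. V. Zhikov, S. M. Kozlov and O. A. Oleinik, Averaging of parabolic operators, \emph{Trudy Moskov. Mat. Obshch.} 45 (1982), 182--236.

\end{thebibliography}

\end{document}
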